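\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{palatino}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\title{Large monochromatic double stars in edge colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\setlength{\parindent}{0in}
\setlength{\parskip}{.08in}
\noindent
We prove that for $r\ge4$ every $r$-edge-colouring of $K_n$ has a monochromatic double star on at least $n/(r-1)$ vertices. This answers a question of Gy\'arf\'as for all $r\ge 4$, and strengthens Letzter's theorem on triple stars in this range.

For three colours we find a monochromatic subgraph of diameter at most $3$ on at least $n/2$ vertices, so Gy\'arf\'as's diameter $3$ conjecture holds for every $r\ge3$. Whether this subgraph can be taken to be a double star remains open; we obtain a double star on more than $10n/21$ vertices.
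\end{abstract}

\section{Introduction}

However the edges of $K_n$ are coloured with $r\ge 2$ colours, some colour has a connected component on at least $n/(r-1)$ vertices. This theorem of Gy\'arf\'as \cite{gyarfas} cannot be improved if an affine plane of order $r-1$ exists and $n$ is a multiple of $(r-1)^2$. It is natural to ask how simple a connected subgraph of this order can be made.

A \emph{double star} is a tree with an edge that meets all the other edges; in particular, stars count as double stars. Throughout, $n\ge2$. The following question appears in Gy\'arf\'as's survey \cite{survey}.

\begin{prob}\label{prob_star}
Let $r\ge3$. Must an $r$-coloured $K_n$ have a monochromatic double star on at least $n/(r-1)$ vertices?
\end{prob}

Two colours have to be excluded, since in a random $2$-colouring all monochromatic double stars have at most $(3/4+o(1))n$ vertices. A lemma of Mubayi \cite{mubayi} and of Liu, Morris and Prince \cite{lmp} gives a positive answer when some colour class is disconnected. For arbitrary colourings, Gy\'arf\'as and S\'ark\"ozy \cite{gs} found a monochromatic double star on at least $\frac{(r+1)n+r-1}{r^2}$ vertices, which is about $n/(r-1+\frac1{r+1})$. S\'ark\"ozy \cite{sarkozy} later reduced this denominator by a positive quantity of order $O(r^{-9})$; see \cite{bdo} for a recent account.

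Double stars have diameter at most $3$, so Problem \ref{prob_star} has the following relaxation, also due to Gy\'arf\'as.

\begin{prob}\label{prob_diam}
Let $r\ge3$. Must an $r$-coloured $K_n$ have a monochromatic subgraph of diameter at most $3$ on at least $n/(r-1)$ vertices?
\end{prob}

Ruszink\'o \cite{ruszinko} obtained such a subgraph with diameter at most $5$. Letzter \cite{letzter} lowered this to $4$ by finding a monochromatic \emph{triple star} (three stars whose centres lie along a path with two edges) of the required order. For $r=3$, Carlson, Martin, Peng and Ruszink\'o \cite{cmpr} showed that in any counterexample to Problem \ref{prob_diam} each colour class is spanning and has diameter at most $4$.

Our main result solves Problem \ref{prob_star} for four or more colours.

\begin{thm}\label{thm_main}
For $r\ge4$, every $r$-edge-colouring of $K_n$ has a monochromatic double star on at least $n/(r-1)$ vertices.
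\end{thm}

The affine plane colourings show that the bound is sharp. For three colours, a separate combinatorial argument solves Problem \ref{prob_diam}.

\begin{thm}\label{thm_diam}
Every $3$-edge-colouring of $K_n$ has a monochromatic subgraph of diameter at most $3$ on at least $n/2$ vertices.
\end{thm}

Here distances are measured inside the subgraph. The two theorems together settle Problem \ref{prob_diam} in full.

\begin{cor}
For $r\ge3$, every $r$-edge-colouring of $K_n$ has a monochromatic subgraph of diameter at most $3$ on at least $n/(r-1)$ vertices.
\end{cor}

The corollary is false with diameter $2$ in place of $3$ (see \cite{rss}). We do not solve Problem \ref{prob_star} for $r=3$, where the earlier bounds give slightly more than $4n/9$, but we come closer to the proposed value $n/2$.

\begin{thm}\label{thm_three}
Every $3$-edge-colouring of $K_n$ has a monochromatic double star on more than $10n/21$ vertices.
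\end{thm}

Sections \ref{sec_main}, \ref{sec_diam} and \ref{sec_three} contain the proofs of Theorems \ref{thm_main}, \ref{thm_diam} and \ref{thm_three} respectively, and Section \ref{sec_conclusion} describes what is left open.

\section{Double stars in edge colourings}\label{sec_main}

Let $V$ be the vertex set of $K_n$, let $N_j(x)$ be the neighbourhood of $x$ in colour $j$, and let $d_j(x)=|N_j(x)|$. For an edge $xy$ of colour $j$ put
\[
U(xy)=N_j(x)\cup N_j(y).
\]
This set contains $x$ and $y$, and is the vertex set of a largest monochromatic double star with central edge $xy$. We use the standard inner product and norm on $\mathbb R^V$, and write $\one$ and $J$ for the all-ones vector and matrix.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Put $q=r-1$, let $D$ be the largest order of a monochromatic double star, and suppose that $D<n/q$. Let $L_j$ be the Laplacian matrix of the graph on $V$ formed by the edges of colour $j$, and define
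\[
M_j=I-\frac1DL_j,\qquad \theta=r-\frac nD .
\]
Thus $M_j(x,x)=1-d_j(x)/D$, while for $x\ne y$ the entry $M_j(x,y)$ is $1/D$ if $xy$ has colour $j$ and $0$ otherwise. Our assumption says that $\theta<1$.

The next lemma collects everything that we need from the colouring. Part (iii) amounts to Das's bound \cite{das} on the largest Laplacian eigenvalue. The partition in (iv), into the neighbourhoods of one vertex, is the starting point of Gy\'arf\'as and S\'ark\"ozy \cite{gs}. Like them, we average over the edges between two parts whose colour belongs to neither part; the main new ingredient will be the choice of weights.

\begin{lemma}\label{lem_matrices}
Let $K_n$ be $r$-coloured, where $r\ge2$, and let $D$ be any real number such that $|U(e)|\le D$ for all edges $e$. With $M_j$ and $\theta$ defined as above, the following hold.
\begin{enumerate}
\item[(i)] Each $M_j$ is symmetric, has non-negative entries and satisfies $M_j\one=\one$. Moreover $\sum_jM_j=\theta I+J/D$.
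\item[(ii)] If $f,g\ge0$ have disjoint supports, then $\ip{M_jf}{M_jg}\ge\ip{f}{M_jg}$.
\item[(iii)] Each $M_j-J/n$ is positive semidefinite.
\item[(iv)] There is a partition of $V$ into possibly empty sets $A_1,\dots,A_r$ such that $|A_k\cup N_k(x)|\le D$ for all $k$ and all $x\in A_k$.
\item[(v)] If $f$ is supported on $A_k$, then $\sum_{j\ne k}\ip f{M_jf}\le\theta\|f\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $d_j(x)\le D$ and $\sum_jL_j=nI-J$.

For (ii) it suffices to show that $M_j^2(x,y)\ge M_j(x,y)$ whenever $x\ne y$. This is clear unless $xy$ has colour $j$, and then
\[
M_j^2(x,y)=\frac{2D-d_j(x)-d_j(y)+|N_j(x)\cap N_j(y)|}{D^2}
=\frac{2D-|U(xy)|}{D^2}\ge\frac1D .
\]

Consequently the symmetric matrix $M_j-M_j^2$ has non-positive entries off the diagonal. Its row sums vanish, so it is positive semidefinite, and hence so is $M_j$. Since $M_j\one=\one$ and $J/n$ is the orthogonal projection onto the span of $\one$, we obtain (iii).

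For (iv), fix a vertex $v$, take the sets $N_1(v),\dots,N_r(v)$, and add $v$ to a non-empty one. If $x\in A_k\setminus\{v\}$ then $A_k\cup N_k(x)=U(vx)$. If $x=v\in A_k$ then $A_k\cup N_k(x)=A_k$ spans a star of colour $k$.

Finally, let $f$ be supported on $A_k$. Every vertex of $A_k$ sends at most $D-|A_k|$ edges of colour $k$ out of $A_k$, so
\[
\ip f{L_kf}\le\sum_{\{x,y\}\subseteq A_k}(f(x)-f(y))^2+(D-|A_k|)\|f\|^2=D\|f\|^2-\ip f\one^2 .
\]
In other words $\ip f{M_kf}\ge\ip f{Jf}/D$, and (v) follows from (i).
\end{proof}

We now choose the weights. Consider the following Markov chain on $V$: from $x\in A_k$, pick a colour $j\ne k$ uniformly at random, and then move to $y$ with probability $M_j(x,y)$. Let $\omega\ge0$ be a stationary distribution of this chain, rescaled so that $\|\omega\|=1$. Let $f_k$ agree with $\omega$ on $A_k$ and vanish elsewhere, and put
\[
u_j=\omega-f_j=\sum_{k\ne j}f_k,\qquad s_j=M_ju_j .
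\]
One step of the chain sends $\omega$ to $\frac1q\sum_js_j$. Therefore
\begin{equation}\label{eq_stationary}
\sum_js_j=q\omega=\sum_ju_j .
\end{equation}
Also $\sum_j\|u_j\|^2=q$, and Lemma \ref{lem_matrices}(v) gives
\begin{equation}\label{eq_root}
\sum_j\sum_{k\ne j}\ip{f_k}{M_jf_k}\le\theta .
\end{equation}

By Lemma \ref{lem_matrices}(iii), the formula $\|g\|_j^2=\ip g{(M_j-J/n)g}$ defines a seminorm, and $\|g\|_j^2\le\ip g{M_jg}$. As $1/D-q/n=(1-\theta)/n$, Lemma \ref{lem_matrices}(i) shows that for all $g$ and $k$,
\begin{equation}\label{eq_others}
\sum_{j\ne k}\|g\|_j^2=\theta\|g\|^2-\ip g{M_kg}+(1-\theta)\frac{\ip g\one^2}{n}\le\ip g{(I-M_k)g}.
\end{equation}
The inequality uses $\theta<1$ and $\ip g\one^2\le n\|g\|^2$. We shall compare the three quantities
\[
\Delta=q\theta-\sum_j\ip{u_j}{s_j},\qquad
\tau=\sum_j\big(\ip{u_j}{s_j}-\|s_j\|^2\big),\qquad
\kappa=\sum_j\Big\|\sum_{k\ne j}u_k\Big\|_j^2 .
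\]

First, expand $u_j=\sum_{k\ne j}f_k$ in $\ip{u_j}{(M_j-M_j^2)u_j}$. The cross terms are non-positive by Lemma \ref{lem_matrices}(ii). Together with the Cauchy--Schwarz inequality, this gives
\begin{align*}
\ip{u_j}{s_j}-\|s_j\|^2
&\le\sum_{k\ne j}\big(\ip{f_k}{M_jf_k}-\|M_jf_k\|^2\big)\\
&\le\sum_{k\ne j}\ip{f_k}{M_jf_k}-\frac1q\|s_j\|^2 .
\end{align*}
Summing over $j$ and using \eqref{eq_root}, we get $q\tau\le q\theta-\sum_j\|s_j\|^2=\Delta+\tau$, that is,
\begin{equation}\label{eq_first}
(q-1)\tau\le\Delta .
\end{equation}

Second, fix $j$. Since $u_k-u_l=f_l-f_k$, we have
\begin{align*}
q\sum_{k\ne j}\|u_k\|_j^2-\Big\|\sum_{k\ne j}u_k\Big\|_j^2
&=\sum_{\substack{k<l\\ k,l\ne j}}\|f_k-f_l\|_j^2
\le\sum_{\substack{k<l\\ k,l\ne j}}\ip{f_k-f_l}{M_j(f_k-f_l)}\\
&=q\sum_{k\ne j}\ip{f_k}{M_jf_k}-\ip{u_j}{s_j}.
\end{align*}
Summing over $j$ and using \eqref{eq_root} again gives $q\sum_j\sum_{k\ne j}\|u_k\|_j^2\le\kappa+\Delta$. On the other hand, the equality in \eqref{eq_others} gives
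\[
\sum_k\sum_{j\ne k}\|u_k\|_j^2=\Delta+\frac{1-\theta}n\sum_k\ip{u_k}\one^2>\Delta,
\]
because $\theta<1$ and the $u_k$ are non-negative and not all zero. Hence
\begin{equation}\label{eq_second}
(q-1)\Delta<\kappa .
\end{equation}

Third, \eqref{eq_stationary} lets us write $\sum_{k\ne j}u_k=(s_j-u_j)+\sum_{k\ne j}s_k$, a sum of $r$ vectors. We apply the Cauchy--Schwarz inequality to this sum, regroup the terms, and use \eqref{eq_others} with $g=s_k$. This yields
\begin{align}
\kappa&\le r\sum_k\Big(\|s_k-u_k\|_k^2+\sum_{j\ne k}\|s_k\|_j^2\Big)\notag\\
&\le r\sum_k\big\langle u_k,\big(M_k(I-M_k)^2+M_k^2(I-M_k)\big)u_k\big\rangle\notag\\
&=r\sum_k\ip{u_k}{(M_k-M_k^2)u_k}=r\tau .\label{eq_third}
\end{align}
In particular $\tau\ge0$. Combining \eqref{eq_first}, \eqref{eq_second} and \eqref{eq_third}, we find that
\[
(r-2)^2\tau<r\tau .
\]
This is impossible, since $(r-2)^2\ge r$ for $r\ge4$. So $D\ge n/(r-1)$.
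\end{proof}

\section{Subgraphs of diameter three in $3$-colourings}\label{sec_diam}

\begin{proof}[Proof of Theorem \ref{thm_diam}]
Let the colours be red, blue and green, and suppose that every monochromatic subgraph of diameter at most $3$ has fewer than $n/2$ vertices. In particular $|U(e)|<n/2$ for every edge $e$.

Call a set $K$ of four vertices \emph{proper} if each colour forms a perfect matching on $K$. An \emph{apex} of $K$ is a vertex outside $K$ whose four edges to $K$ have the same colour, which we call the colour of the apex. Our assumption forces every proper set to have an apex, and a little more.

\begin{lemma}\label{lem_apex}
Suppose that $|U(e)|<n/2$ for all edges $e$. Let $K$ be proper, let $Y$ be its set of apexes, and let $Z$ be the set of vertices outside $K$ that form a monochromatic triangle with no edge of $K$. Then $|Y|>|Z|$.
\end{lemma}

\begin{proof}
Let $t$ be the number of monochromatic triangles with an edge in $K$. Each vertex of $K$ meets one edge of each colour inside $K$, so the six sets $U(e)$ with $e\subseteq K$ have total size $4(n-1)-t$. This total is less than $3n$, so $t>n-4$. Incident edges of $K$ have different colours and disjoint ones have the same colour. Hence a vertex outside $K$ lies in at most two of the $t$ triangles, and it lies in two exactly when it is an apex. Thus $t=n-4+|Y|-|Z|$.
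\end{proof}

The red graph on $V$ does not have diameter at most $3$, so there are vertices $u,w$ joined by no red path of length at most $3$. We may assume that $uw$ is blue. The complement of $U(uw)$ has more than $n/2$ vertices, and splits into the sets
\begin{align*}
X&=\{x: xu\text{ is red and }xw\text{ is green}\},\\
X'&=\{x: xu\text{ is green and }xw\text{ is red}\},\\
C&=\{x: xu\text{ and }xw\text{ are green}\}.
\end{align*}
Neither $X$ nor $X'$ is empty, as otherwise a green star would cover $X\cup X'\cup C$. By the choice of $u$ and $w$, no edge between $X$ and $X'$ is red. If $x\in X$, $x'\in X'$ and $xx'$ is blue, then $\{u,w,x,x'\}$ is proper, and it has no red apex.

We try to cover the complement of $U(uw)$ by a green subgraph of diameter at most $3$. (A cover of this shape is used for $2$-coloured complete bipartite graphs in \cite{dgs}.) Call a green neighbour of $u$ or $w$ \emph{central} if it is within green distance $2$ of both $u$ and $w$. All vertices of $C$ are central. Let $H$ be the green graph induced on $u$, $w$, $X$, $X'$ and the central vertices; it has more than $n/2$ vertices. Both inner vertices of a green path of length $3$ from $u$ to $w$ are central, so central vertices are within distance $2$ of $u$ and $w$ in $H$ as well. Every vertex of $H$ other than $u$ and $w$ is adjacent in $H$ to one of these two. Hence a central vertex is within distance $3$ in $H$ of every vertex of $H$.

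Suppose that there are non-central vertices $x\in X$ and $x'\in X'$. Then $x$ has no green edge to $X'\cup C$, and $x'$ has no green edge to $X\cup C$. So all edges from $x$ to $X'$ and from $x'$ to $X$ are blue, and $X\cup X'\subseteq U(xx')$. Apply Lemma \ref{lem_apex} to $K=\{u,w,x,x'\}$. A green apex would be a green neighbour of $x$ in $C$, so all apexes are blue. Thus $Y$ is contained in $U(xx')$ and is disjoint from $X\cup X'\cup C$. The only edge of $K$ with which a vertex of $C$ can form a monochromatic triangle is $xx'$, so $C\setminus U(xx')\subseteq Z$. It follows that
\[
|U(xx')|\ge|X|+|X'|+|C|-|Z|+|Y|>n/2,
\]
a contradiction.

By symmetry, we may therefore assume that all vertices of $X$ are central. Then $u$ and $w$ are within distance $3$ in $H$. As $H$ cannot have diameter at most $3$, there is a non-central vertex $x'\in X'$. Moreover $C=\emptyset$. Indeed, otherwise $u$ and $w$ would be at distance $2$ in $H$, so any two vertices of $X'\cup\{u,w\}$ would be within distance $3$, and $H$ would again have diameter at most $3$.

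No vertex is joined in green to both $w$ and $x'$, because $x'$ is not central. In particular, for each $x\in X$ the edge $xx'$ is blue, and by Lemma \ref{lem_apex} the proper set $\{u,w,x,x'\}$ has an apex $y_x$. This apex is blue, since $C=\emptyset$.

Now consider the red edge $wx'$, and let $H'$ be the blue graph induced on $(V\setminus U(wx'))\cup\{w,x'\}$. It has more than $n/2$ vertices, among them $u$ and all the $y_x$. We check that every vertex of $H'$ is within distance $2$ of $w$ in $H'$. The vertex $x'$ reaches $w$ through any $y_x$. Any other vertex $z\ne w$ of $H'$ that is not a blue neighbour of $w$ is a green neighbour of $w$, so $zu$ is blue or red. In the first case $z$ reaches $w$ through $u$. In the second case $z\in X$, and it reaches $w$ through $y_z$.

Consequently $w$ and its neighbours in $H'$ are within distance $3$ of every vertex of $H'$. Each remaining vertex is $x'$ or a blue neighbour of $x'$, so any two of these are within distance $2$. Thus $H'$ has diameter at most $3$, and this contradiction completes the proof.
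\end{proof}

\section{Double stars in $3$-colourings}\label{sec_three}

\begin{proof}[Proof of Theorem \ref{thm_three}]
Suppose that $|U(e)|\le D=10n/21$ for all edges $e$, and apply Lemma \ref{lem_matrices} with $r=3$ and $\theta=0.9$. This time all vertices get equal weight. Indices are taken modulo $3$, and all decimals are exact.

Write $\int g=\frac1D\sum_{x\in V}g(x)$, so that $\int1=2.1$. Let $f_k$ be the indicator function of $A_k$, and put
\[
a_k=\int f_k,\qquad b_k=1-a_k\ge0,\qquad S=\sum_k(a_k-0.7)^2 .
\]
Note that $\sum_kb_k=0.9$. Let $h_k=f_k-M_kf_k$ and $h=h_1+h_2+h_3$. Then $\int h_k=0$, and
\[
h_k(x)=\begin{cases}|N_k(x)\setminus A_k|/D&\text{if }x\in A_k,\\ -|N_k(x)\cap A_k|/D&\text{if }x\notin A_k.\end{cases}
\]
For $x\in A_k$ set $p(x)=h_k(x)$ and $W(x)=-h_{k+1}(x)-h_{k+2}(x)$. Up to the factor $1/D$, these count disjoint sets of edges from $x$ to $V\setminus A_k$. So on $A_k$ we have
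\begin{equation}\label{eq_range}
0\le p\le b_k,\qquad 0\le W\le 1.1+b_k-p .
\end{equation}
Since $h=p-W$, the integrals $\int p$ and $\int W$ have a common value $\ell$.

Let $s_j=M_j(f_{j+1}+f_{j+2})=1-f_j+h_j$ and $t_j=M_j(f_{j+1}-f_{j+2})$. Exactly $\ell D^2$ of the edges between different parts have the colour of one of those two parts. Hence Lemma \ref{lem_matrices}(ii) gives
\[
\sum_j\int(s_j^2-t_j^2)\ge4\sum_j\int f_{j+1}\,M_jf_{j+2}=4\Big(\sum_{k<l}a_ka_l-\ell\Big)=5.88-2S-4\ell .
\]
As $\sum_j\int s_j^2=4.2-2\ell+\sum_j\int h_j^2$, this becomes
\begin{equation}\label{eq_upper}
\sum_j\int t_j^2\le\sum_j\int h_j^2+2\ell+2S-1.68 .
\end{equation}

For a bound in the other direction, substitute $M_{k-1}f_k=(s_{k-1}+t_{k-1})/2$, $M_kf_k=1-s_k$ and $M_{k+1}f_k=(s_{k+1}-t_{k+1})/2$ into the identity $\sum_jM_jf_k=0.9f_k+a_k$. We obtain
\[
t_{k-1}-t_{k+1}=(3h_k-h)-1.2\big(f_k-\tfrac13\big)+2(a_k-0.7).
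\]
Square this, sum over $k$ and integrate. Since $\sum_k(t_{k-1}-t_{k+1})^2\le3\sum_jt_j^2$, the result is
\begin{equation}\label{eq_lower}
3\sum_j\int t_j^2\ge9\sum_j\int h_j^2-3\int h^2-7.2\ell+3.6S+2.016 .
\end{equation}
At every vertex $\sum_jh_j^2\ge p^2+W^2/2$, and so $h^2-2\sum_jh_j^2\le-p^2-2pW$. Put $m=\min_kb_k\le 0.3$ and $\varphi(y)=(4.4-2m)y-y^2$. From \eqref{eq_upper}, \eqref{eq_lower} and $\int p=\int W=\ell$ we deduce that
\begin{equation}\label{eq_combined}
2.352-0.8S\le\int(4.4p-p^2-2pW)=\int\big(\varphi(p)+2(m-p)W\big).
\end{equation}

We claim that the last integrand is at most $\varphi(b_k)$ on $A_k$. The function $\varphi$ is increasing on $[0,1]$, so this is clear where $p\ge m$. Where $p<m$, we use \eqref{eq_range} and $b_k\le0.9-2m$ to get $2W\le4-4m-2p\le4.4-3m-p$. Then $2(m-p)W\le\varphi(m)-\varphi(p)$, and the claim follows.

Write $b_k=0.3+\delta_k$ and $m=0.3-\eta$, where $\eta\ge0$. We have $\sum\delta_k=0$, $\delta_k\le0.6$ and $S=\sum\delta_k^2\ge1.5\eta^2$. Also
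\[
\sum_ka_kb_k=0.63-S,\qquad\sum_ka_kb_k^2=0.189+0.1S-\sum_k\delta_k^3\ge0.189-0.5S .
\]
So the right-hand side of \eqref{eq_combined} is at most
\[
\sum_ka_k\varphi(b_k)\le(3.8+2\eta)(0.63-S)-0.189+0.5S\le2.205+1.26\eta-3.3S .
\]
Therefore
\[
0.147\le1.26\eta-2.5S\le1.26\eta-3.75\eta^2\le0.10584,
\]
which is a contradiction.
\end{proof}

\section{Concluding Remarks}\label{sec_conclusion}

Only the case $r=3$ of Problem \ref{prob_star} is left: does every $3$-coloured $K_n$ have a monochromatic double star on at least $n/2$ vertices? The proof of Theorem \ref{thm_main} needs $r\ge4$ only for the final inequality $(r-2)^2\ge r$. One difficulty with three colours is that very many colourings attain the proposed bound. For $n$ divisible by $4$, take two disjoint red cliques of order $n/2$, and split the edges between them in any way into a blue and a green $n/4$-regular graph. Then $|U(e)|=n/2$ for every edge $e$.

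Letzter \cite{letzter} also considered local $r$-colourings, in which each vertex meets at most $r$ colours. For $r\ge3$ she found a monochromatic triple star on at least $\frac{rn}{r^2-r+1}$ vertices, and asked whether diameter $3$, or even a double star, can be achieved. Our arguments rely on the total number of colours being $r$, and do not answer these questions.

\end{document}
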